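\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Long Waves With A Free Surface:\\ Constant Shear In The Presence Of Dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
All polynomial dispersive deformations of the Hamiltonian structure of Benney's long-wave moments are classified. Up to a change of variables, they form a family with two parameters $a$ and $b$. The multilayer constant-shear reduction, known to be Hamiltonian without dispersion, is shown to extend to the deformed structure if and only if $b=as^2$ for the shear $s$ of every layer. The extension is explicit, the reduced Hamiltonian matrix acquires no corrections, and the commuting flows persist. When $ab\neq0$, the dispersionless limit of every Hamiltonian reduction to finitely many fields consists of constant-shear layers.
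\end{abstract}

\section{Introduction}

Long waves on a fluid layer $0\le y\le h(x,t)$ with horizontal velocity $u(x,y,t)$ obey Benney's system \cite{Be}
\[
h_t=\Big(\int_0^h u\,dy\Big)_x,\qquad u_t=uu_x+gh_x-u_y\int_0^y u_x\,dy. \tag{1.1}
\]
Here $g\ne0$ is the acceleration of gravity, and the direction of time is that of \cite{Ku}. The moments $A_n=\int_0^hu^n\,dy$ satisfy
\[
A_{n,t}=A_{n+1,x}+gnA_{n-1}A_{0,x},\qquad n\ge0. \tag{1.2}
\]
Kupershmidt and Manin \cite{KM} recognized (1.2) as the case $H=\frac12(A_2+gA_0^2)$ of the Hamiltonian system
\[
A_{n,t}=\sum_m B_{nm}\Big(\frac{\delta H}{\delta A_m}\Big),\qquad
B_{nm}=nA_{n+m-1}\partial+\partial\, mA_{n+m-1},\qquad \partial=\partial/\partial x. \tag{1.3}
\]
Later Kupershmidt \cite{Ku} considered $N$ layers, of thicknesses $h_k$, with profiles $u=v_k+s_ky$. For arbitrary constant shears $s_k$ he proved that:

\smallskip
(A) Every flow (1.3) restricts to such profiles;

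\smallskip
(B) The restricted flow is Hamiltonian in the variables $(h_k,v_k)$, with the matrix
\[
\bigoplus_{k=1}^N\begin{pmatrix}0&\partial\\ \partial&-s_k\partial\end{pmatrix}; \tag{1.4}
\]

(C) The structures (1.4) and (1.3) are related by the Hamiltonian map
\[
A_n^*=\sum_{k=1}^N\int_0^{h_k}(v_k+s_ky)^n\,dy. \tag{1.5}
\]

In kinetic theory these are the waterbag reductions. Together with their degenerations, they have been studied extensively without dispersion; see \cite{Pa,OC}. Less is known with dispersion. For $s_k=0$ the multilayer system is a limit of the vector nonlinear Schr\"odinger equation \cite{Za}. Gormley, Ferapontov, Novikov and Pavlov \cite{GFNP} described dispersive integrable extensions of the waterbag system with weights $\pm1$, and observed that none was known for generic weights.

In this paper we determine exactly when (A)--(C) persist under dispersion, for all polynomial dispersive deformations of the matrix $B$ at once.

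We work over $\CC$. Let $\mathcal A=\CC[A_n^{(j)}]$ be the ring of differential polynomials in the moments. The \emph{degree} of an expression is the number of $x$-derivatives in it, with $\partial$ counted as one. A \emph{dispersive deformation} of $B$ is a formal Hamiltonian matrix
\[
\cB=B+B_{[2]}+B_{[3]}+\cdots, \tag{1.6}
\]
where the entries of $B_{[d]}$ are differential operators over $\mathcal A$ of degree $d$. As in \cite{DZ}, two deformations are \emph{equivalent} if they are related by a Miura transformation
\[
A_n\mapsto A_n+f_{n,1}+f_{n,2}+\cdots,\qquad f_{n,d}\in\mathcal A\ \text{of degree }d. \tag{1.7}
\]
An \emph{$r$-component reduction} of $\cB$ is a substitution in fields $w=(w_1,\dots,w_r)$, together with an $r\times r$ matrix differential operator $K$, such that
\[
A_n=A_n^0(w)+(\text{terms of positive degree}),\qquad JKJ^\dagger=\cB. \tag{1.8}
\]
Here $J$ is the Fr\'echet Jacobian of the substitution. Both $A_n$ and $K$ are formal series in the degree, and their coefficients may be any smooth functions of $w$ on a nonempty open set. By (1.8), every Hamiltonian flow of $\cB$ restricts to the fields $w$. We say that the map (1.5) \emph{survives} in $\cB$ if there is a reduction in the fields $(h_k,v_k)$ with $A_n^0=A_n^*$.

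Our results are these.

\smallskip
(I) \emph{Every dispersive deformation of $B$ is equivalent to exactly one of the explicit matrices $B^{a,b}$, $(a,b)\in\CC^2$, of Section 2} (Theorem 6.1).

\smallskip
(II) \emph{The map (1.5) survives in a deformation with invariants $(a,b)$ if and only if}
\[
b=a\,s_k^2,\qquad k=1,\dots,N. \tag{1.9}
\]
\emph{In that case $K$ can be taken to be the matrix (1.4) itself} (Theorem 6.2).

\smallskip
(III) \emph{If $ab\neq0$, then for every $r$-component reduction, and at every point $w$, the numbers $A_n^0(w)$ are the moments (1.5) of at most $r/2$ layers of shear $\sqrt{b/a}$, with complex $h_k,v_k$ allowed} (Theorems 4.1 and 6.2).

\smallskip
Thus (A)--(C) is the case $a=b=0$ of (II). Every single shear is compatible with a nontrivial dispersion, and a nontrivial dispersion admits at most one shear up to sign.

Several ingredients are known. The matrix $B^{a,0}$ is the Lie--Poisson structure of the algebra of differential operators, whose relation to (1.3) goes back to Lebedev and Manin \cite{LM}. For $ab\neq0$, the matrix $B^{a,b}$ is the Adler--Gelfand--Dickey structure on symbols of order zero \cite{FMR,KZ}, written in logarithmic coordinates. Section 3 adapts the Kupershmidt--Wilson factorization \cite{KW}, following Dickey's proof \cite{Di}. The new statements are the classification (I), the criterion (II) and the converse (III).

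The results closest to (I) are the uniqueness of the Moyal bracket \cite{Fl} and the classification of filtered \emph{linear} deformations by Su and Yue \cite{SY}. Linshaw \cite{Li} proved a two-parameter uniqueness theorem in the different setting of vertex algebras of type $W(2,3,\dots)$. Nondegenerate hydrodynamic brackets with finitely many components have no nontrivial deformations \cite{Ge,DZ}.

The commuting flows persist as well (Section 7). For one layer, with $a=\hbar^2$ and $\gamma=s\hbar/g$, the constant-shear Benney system becomes
\[
h_t=\Big(vh+\frac{sh^2}2+\frac\hbar2h_x\Big)_x,\qquad
v_t=\Big(\frac{v^2}2-\frac\hbar2v_x+g\,\frac{\gamma\partial}{e^{\gamma\partial}-1}\,h\Big)_x. \tag{1.10}
\]
This system is of the intermediate long wave type considered in \cite{GFNP}. At $\hbar=0$ it is the system (1.18) of \cite{Ku}, and at $s=0$ it is the dispersive water wave system of \cite{Ku85}.

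\section{A Two-Parameter Family Of Brackets}

Consider Laurent series in $p^{-1}$ whose coefficients depend on $x$. The \emph{order} of a series is its highest power of $p$. Write $f_+$ for the polynomial part of $f$, put $f_-=f-f_+$, and let $\res f$ be the coefficient of $p^{-1}$. The Moyal product and bracket are
\[
f_1\star f_2=f_1\exp\Big(\frac\hbar2\big(\overleftarrow{\partial_p}\overrightarrow{\partial}-\overleftarrow{\partial}\overrightarrow{\partial_p}\big)\Big)f_2,\qquad
[f_1,f_2]=\frac{f_1\star f_2-f_2\star f_1}{\hbar}. \tag{2.1}
\]
The bracket is a series in $\hbar^2$ that begins with $\{f_1,f_2\}=f_{1,p}f_{2,x}-f_{1,x}f_{2,p}$. The pairing
\[
\langle f_1,f_2\rangle=\int\res(f_1\star f_2)\,dx=\int\res(f_1f_2)\,dx \tag{2.2}
\]
is symmetric and invariant. The polynomials form an isotropic subalgebra, and so do the series of negative order. In the rest of this Section, and in Sections 3 and 7, products, inverses, exponentials and logarithms of series are taken with respect to $\star$.

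Introduce a second parameter $\tau$, and set
\[
G=\sum_{n\ge0}A_np^{-n-1},\qquad D=\tau[G,\cdot\,],\qquad
\beta(z)=\frac{z}{1-e^{-z}},\qquad C=\frac D2\coth\frac D2. \tag{2.3}
\]
The operator $D$ is skew-adjoint and lowers the order by at least two. Hence power series in $D$ are well defined, and $\beta(\pm D)=C\pm D/2$.

Let $F$ and $H$ be functionals, possibly depending explicitly on $x$, with gradients $X=\sum p^n\,\delta F/\delta A_n$ and $Y=\sum p^n\,\delta H/\delta A_n$. Define
\begin{align*}
\{F,H\}&=\tau^{-1}\Big(\big\langle(\beta(-D)X)_+,\beta(-D)Y\big\rangle-\big\langle(\beta(D)X)_+,\beta(D)Y\big\rangle\Big) \tag{2.4a}\\
&=-\big\langle(CX)_+,[G,Y]\big\rangle-\big\langle[G,X]_+,CY\big\rangle. \tag{2.4b}
\end{align*}
Since $\beta(D)^\dagger=\beta(-D)$ and $\langle f_{1+},f_2\rangle+\langle f_{2+},f_1\rangle=\langle f_1,f_2\rangle$, this expression is skew-symmetric for all Laurent series $X,Y$. It vanishes when $X$ has negative order. So we may add terms of negative order to either gradient.

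By (2.4b), the entries of the matrix of this bracket are polynomials in
\[
a=\hbar^2,\qquad b=\tau^2. \tag{2.5}
\]
We denote this matrix by $B^{a,b}$. Its coefficient of $a^ib^j$ has degree $1+2i+2j$. At $b=0$ the bracket is $\langle G,[X,Y]\rangle$, so $B^{0,0}=B$. The two parameters can be seen in the formulae
\[
B^{a,b}_{03}=3\partial A_2+\frac a4\partial^3A_0,\qquad
\Big\{\int A_2\,dx,\int A_3\,dx\Big\}=\frac b4\int A_{0,x}^3\,dx .
\]

\head{Proposition 2.6.} \emph{For all $a$ and $b$, the matrix $B^{a,b}$ is a dispersive deformation of $B$.}

\head{Proof.} The Jacobi identity is polynomial in $a,b$, so we may assume $ab\ne0$. Put $\kappa=\tau/\hbar$ and $M=\exp(\kappa G)$. This is an invertible triangular change of variables, with
\[
e^Df=MfM^{-1},\qquad \delta M\,M^{-1}=\kappa\,\frac{e^D-1}{D}\,\delta G .
\]
Let $\delta F=\langle U,\delta M\rangle$ and $\delta H=\langle W,\delta M\rangle$. Then we may take $X=\kappa\beta(D)^{-1}(MU)$, so that $\beta(D)X=\kappa MU$ and $\beta(-D)X=\kappa UM$. Formula (2.4a) becomes
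\[
\{F,H\}=\frac\kappa\hbar\Big(\big\langle(UM)_+,WM\big\rangle-\big\langle(MU)_+,MW\big\rangle\Big). \tag{2.7}
\]
This is a multiple of the Adler--Gelfand--Dickey bracket. That bracket satisfies the Jacobi identity in any associative algebra with a nondegenerate trace form which is the direct sum of two isotropic subalgebras \cite[Theorem 3.20]{FMR}. Its flows are
\[
M_t=\frac\kappa\hbar\big((MW)_+M-M(WM)_+\big)=\frac\kappa\hbar\big(M(WM)_--(MW)_-M\big). \tag{2.8}
\]
The right-hand side has negative order, so the bracket restricts to the series $M=1+O(p^{-1})$. $\blacksquare$

\section{Constant-Shear Layers With Dispersion}

Suppose that $s_k=\epsilon_ks$ with $\epsilon_k=\pm1$. Put $\sigma_k=v_k+s_kh_k$ and
\[
M=\prod_{k=1}^N\Big((p-v_k)(p-\sigma_k)^{-1}\Big)^{\epsilon_k},\qquad G=\frac1s\log M, \tag{3.1}
\]
the product being taken in any fixed order. Since
\[
(p-v_k)(p-\sigma_k)^{-1}=1+s_kh_k(p-\sigma_k)^{-1},
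\]
the coefficients $A_n$ of $G$ are polynomials in $s$, $\hbar$, the fields and their derivatives. In particular, (3.1) makes sense at $s=0$. The coefficient of $\hbar^d$ has degree $d$. At $\hbar=0$ we get the commutative expression
\[
G^*=\sum_k\frac1{s_k}\log\frac{p-v_k}{p-\sigma_k}=\sum_nA_n^*p^{-n-1}, \tag{3.2}
\]
where a term with $s_k=0$ is read as $h_k/(p-v_k)$.

\head{Theorem 3.3.} \emph{For all $s$ and $\hbar$, the map (3.1) is Hamiltonian between the matrix (1.4) and the matrix $B^{a,b}$ with $a=\hbar^2$, $b=s^2\hbar^2$.}

\head{Proof.} The assertion is polynomial in $s$ and $\hbar$. So we may assume $s\hbar\neq0$ and use (2.7) with $\kappa=s$.

Write $M=\ell_1^{\eta_1}\cdots\ell_{2N}^{\eta_{2N}}$ with $\ell_i=p-w_i$. The variable $v_k$ has the exponent $\epsilon_k$, and $\sigma_k$ has the exponent $-\epsilon_k$. Let $M_{<i}$ and $M_{>i}$ be the products of the factors before and after the $i$-th one. Set
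\[
U_0=MU,\qquad U_i=M_{>i}UM_{<i}\ell_i^{\eta_i},\qquad
Z_i=\begin{cases}M_{>i}UM_{<i},&\eta_i=1,\\ \ell_i^{-1}M_{>i}UM_{<i}\ell_i^{-1},&\eta_i=-1.\end{cases}
\]
Then $U_{2N}=UM$ and $\delta F/\delta w_i=-\eta_i\res Z_i$. The pair $(U_{i-1},U_i)$ equals $(\ell_iZ_i,Z_i\ell_i)$ if $\eta_i=1$, and $(Z_i\ell_i,\ell_iZ_i)$ if $\eta_i=-1$.

Define $W_i$ and $\tilde Z_i$ in the same way from $W$. The difference in (2.7) is the telescoping sum of the terms
\[
\langle U_{i+},W_i\rangle-\langle (U_{i-1})_+,W_{i-1}\rangle
=\eta_i\big\langle\ell_i(Z_i\ell_i)_+-(\ell_iZ_i)_+\ell_i,\ \tilde Z_i\big\rangle. \tag{3.4}
\]
For $\ell=p-w$ and any $Z$,
\[
\ell(Z\ell)_+-(\ell Z)_+\ell=(\ell Z)_-\ell-\ell(Z\ell)_- .
\]
The left side is a polynomial in $p$, and the right side has order at most zero. Hence both are equal to $\res(\ell Z-Z\ell)=\hbar(\res Z)_x$. Therefore
\[
\{F,H\}=-s\sum_i\eta_i\int\frac{\delta F}{\delta w_i}\,\partial\Big(\frac{\delta H}{\delta w_i}\Big)dx. \tag{3.5}
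\]
In the variables $(v_k,\sigma_k)$, the matrix of (3.5) is $\operatorname{diag}(-s_k\partial,\,s_k\partial)$. In the variables $h_k=(\sigma_k-v_k)/s_k$ and $v_k$, it is (1.4). $\blacksquare$

\section{Dispersion Selects The Shear}

We turn to the converse. In this Section products are commutative, and a prime denotes $\partial/\partial p$.

\head{Theorem 4.1.} \emph{Consider an $r$-component reduction of $B^{a,b}$. Fix a point $w$, and let $G=\sum A_n^0(w)p^{-n-1}$.}

(i) \emph{If $ab\ne0$ and $\kappa^2=b/a$, then}
\[
\kappa G'=\sum_i\frac{n_i}{p-z_i},\qquad n_i\in\mathbf Z\setminus\{0\},\qquad\sum_in_i=0,\qquad\sum_i|n_i|\le r, \tag{4.2}
\]
\emph{with distinct $z_i\in\CC$. Thus $G$ has the form (3.2) with at most $r/2$ layers, all of shear $\kappa$.}

(ii) \emph{If $a\ne0$ and $b=0$, then $G$ is rational.}

(iii) \emph{If $a=0$ and $b\ne0$, then $G=0$.}

\head{Proof.} Evaluate (1.8) on the constant fields $w$, and replace $\partial$ by $\lambda$. The matrices $J$ and $K$ now have entries in $\CC[[\lambda]]$. So the matrix $B^{a,b}(\lambda)$, taken at the constant series $G$, has rank at most $r$ over the field $\CC((\lambda))$.

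Let us compute this matrix. By (2.1),
\[
[G,f(p)e^{\pm\lambda x}]=\pm\Delta f(p)e^{\pm\lambda x},\qquad
\Delta=\frac{G(p+\hbar\lambda/2)-G(p-\hbar\lambda/2)}{\hbar},
\]
with $\Delta=\lambda G'$ if $\hbar=0$. On such functions, $C$ is multiplication by the series $C(p)=(\tau\Delta/2)\coth(\tau\Delta/2)$. Put
\[
T=\frac{\Delta}{C}=\frac2\tau\tanh\frac{\tau\Delta}2,\qquad q_n=(Cp^n)_+ .
\]
The series $T$ has negative order, and $q_n$ is a monic polynomial of order $n$. Also $(\Delta p^n)_+=(Tq_n)_+$. Formula (2.4b) with $X=p^ne^{-\lambda x}$ and $Y=p^me^{\lambda x}$ gives
\[
B^{a,b}_{nm}(\lambda)=-\res\big(Tq_n\,Cp^m\big)+\res\big((Tq_n)_+\,Cp^m\big)=-\res(Tq_nq_m). \tag{4.3}
\]

The first $r+1$ rows of (4.3) are linearly dependent. So there is a nonzero $Q\in\CC((\lambda))[p]$ of order at most $r$ with $\res(TQq_m)=0$ for all $m$. This means that $TQ$ is a polynomial. Hence $T$ is a ratio of polynomials of order at most $r$.

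The minors of size $r+1$ also vanish for the matrix
\[
\lambda^{-1}B^{a,b}_{nm}(\lambda)\big|_{\lambda=0}=-\res(G'p^{n+m}).
\]
By the same argument, $G'$ is a rational function over $\CC$. Let $z_i$ be its poles. If $\hbar\ne0$, the points $z_i\pm\hbar\lambda/2$ of $\CC((\lambda))$ are pairwise distinct.

If $\tau\neq0$, then $E=e^{\tau\Delta}=(2+\tau T)/(2-\tau T)$ is a ratio of polynomials of order at most $r$. Its logarithmic derivative
\[
E'/E=\tau\Delta' \tag{4.4}
\]
therefore has simple poles with integer residues.

(i) Here $\tau\Delta'=\kappa G'(p+\hbar\lambda/2)-\kappa G'(p-\hbar\lambda/2)$, and no poles cancel. So $\kappa G'$ has simple poles with integer residues $n_i$. The function $E$ has $\sum|n_i|$ zeros, whence $\sum|n_i|\le r$. Finally, $\sum n_i=0$ because $G'=O(p^{-2})$.

(ii) Here $\Delta=T$ is rational, so $\Delta'$ has no residues. Hence $G'$ has none.

(iii) Here $\tau\Delta'=\tau\lambda G''$ has only simple poles. So $G'$ has no poles, and $G=0$. $\blacksquare$

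\head{Corollary 4.5.} \emph{The map (1.5) survives in $B^{a,b}$ if and only if $b=as_k^2$ for all $k$. In that case one can take $K$ to be (1.4).}

\head{Proof.} For $a=b=0$ this is statement (C). Let $(a,b)\ne(0,0)$. If (1.9) holds, then $a\neq0$ and the $s_k$ agree up to sign, so Theorem 3.3 applies.

Conversely, suppose that (1.5) survives. Choose a point at which all $h_k\neq0$ and the sets $\{v_k,\sigma_k\}$ are disjoint. By (3.2), a layer with $s_k\ne0$ gives $G'$ two simple poles with residues $\pm1/s_k$. A layer with $s_k=0$ gives a double pole. Apply Theorem 4.1 with $r=2N$. Case (iii) is impossible. In case (ii), all $s_k$ vanish. In case (i), the numbers $\kappa/s_k$ are nonzero integers with $\sum_k2|\kappa/s_k|\le2N$, so $s_k=\pm\kappa$. $\blacksquare$

\head{Remark 4.6.} The same count applies to the general $r$-component waterbag $G=\sum_{i=1}^r c_i\log(p-w_i)$, with $c_i\ne0$ and $\sum c_i=0$. For $(a,b)\neq(0,0)$, it survives exactly when $bc_i^2=a$ for all $i$.

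\section{Infinitesimal Deformations}

To show that the family $B^{a,b}$ is complete, we compute the Poisson cohomology of $B$. Since $B$ is linear, this is a Lie algebra cohomology; see \cite{BKV} for the formalism.

Let $\fg=\CC[x,p]$, with the bracket $\{\,,\}$. Identify $A_n^{(j)}$ with $j!\,x^{-1-j}p^n$ in the $\fg$-module
\[
R=\CC[x^{\pm1},p]/\CC[x,p].
\]
Then $\mathcal A=\bigoplus_kS^kR$. The action of $\Theta\in\fg$ on $\mathcal A$ is the $B$-bracket with the functional $\langle G,\Theta\rangle$, evaluated at $x=0$.

A skew-symmetric $q$-linear differential expression in $\Theta_1,\dots,\Theta_q$, with coefficients in $\mathcal A$, becomes a $q$-cochain of $\fg$ with values in $\mathcal A$ when evaluated at $x=0$. Let $\cC$ be the complex spanned by such expressions of homogeneous degree. Its Chevalley--Eilenberg differential $\dd$ raises the degree by one. For $f\in\fg$ we have the contraction $\iota_f$ and the Lie derivative $\cL_f$, with
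\[
\cL_f=\dd\iota_f+\iota_f\dd,\qquad[\cL_{f_1},\iota_{f_2}]=\iota_{\{f_1,f_2\}}. \tag{5.1}
\]

The operator $-\cL_p$ is the total $x$-derivative, and its kernel consists of the constants. Put $\bar\cC=\cC/\cL_p\cC$. Then $\bar\cC^1$ is the space of evolutionary vector fields, and $\bar\cC^2$ is the space of skew-adjoint matrices. The $2$-cocycles are the solutions of the Jacobi identity linearized at $B$. The $2$-coboundaries are the Lie derivatives of $B$ along evolutionary vector fields.

\head{Proposition 5.2.} \emph{The part of degree $d$ of $H^2(\bar\cC)$ is zero for $d=2$ and for $d\ge4$. For $d=3$ its dimension is at most two.}

\head{Proof.} Throughout, $d\ge2$.

\head{Step 1: Separating the powers of the moments.} A cochain has \emph{bidegree} $(i,j)$ if it changes the total exponent of $x$ by $i$ and that of $p$ by $j$. On such a cochain, $\cL_{xp}$ acts as multiplication by the \emph{weight} $i-j$.

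Each value of a cochain on monomials is a finite sum of monomials. So, for any set $S\subset\mathbf Z$, the cochains involving only weights from $S$ form a direct summand $\cC_S$ of the complex. If $0\notin S$, then $\cL_{xp}$ is invertible on $\cC_S$, and $\cC_S$ is acyclic by (5.1).

Since $\cL_p$ lowers the weight by one, $\bar\cC_S=\cC_S/\cL_p\cC_{S+1}$. This is acyclic for $S=\mathbf Z\setminus\{0,-1\}$. Hence only the weights $0$ and $-1$ contribute.

Every variable $A_n^{(j)}$ has weight at most $-1$. So a value of given weight contains boundedly many factors. In fixed weight and degree, the cochains therefore form the direct product, over $k$, of the cochains with values in $S^kR$. We may thus treat each $k$ separately, and from now on $\cC$ has coefficients in $S^kR$. We shall see that only $k=1$ and $k=3$ can contribute, each at most one class, and only for $d=3$.

\head{Step 2: $k=0$.} A cocycle has the symbol $c(p^ne^{\lambda x},p^me^{-\lambda x})=c_{nm}\lambda^d$. The cocycle identity on $p^ne^{\lambda x}$, $p^me^{\mu x}$, $e^{\nu x}$, with $\lambda+\mu+\nu=0$, is
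\[
m\nu\lambda^dc_{n,m-1}-n\nu\mu^dc_{m,n-1}+(n\mu-m\lambda)\nu^dc_{0,n+m-1}=0. \tag{5.3}
\]
For $m=0$ it reads $nc_{0,n-1}(\mu\nu^d-\nu\mu^d)=0$. So all $c_{0,n}$ vanish. The first two terms of (5.3) must then vanish separately, and $c=0$.

\head{Step 3: $k\ge3$.} Write $\xi^jp^n$ for $\partial_x^j(x^{-1})p^n\in R$. Then $S^kR$ is the ring of polynomials symmetric in the pairs $(p_i,\xi_i)$, $i=1,\dots,k$. The element $p^j\in\fg$ acts on it as multiplication by $j\pi_j$, and $xp^m$ acts as $-\mathcal V_m$, where
\[
\pi_j=\sum_i\xi_ip_i^{j-1},\qquad
\mathcal V_m=\sum_i\Big(p_i^m\partial_{p_i}+mp_i^{m-1}(1+\xi_i\partial_{\xi_i})\Big). \tag{5.4}
\]

By Vandermonde's formula, $\pi_1=\dots=\pi_k=0$ exactly when the $\xi_i$ add up to zero within each group of equal $p_i$. This set has dimension $k$ in $\CC^{2k}$. So $\pi_1,\dots,\pi_k$ is a regular sequence in the polynomial ring, and also in its direct summand $S^kR$.

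Put $\cL_j=\cL_{p^j}$. These operators commute with each other and with all $\iota_{p^j}$. Filter $\cC^q$ by the number of $x$-derivatives falling on the arguments. In each degree this filtration is finite. The associated graded module is, degree by degree, a product of copies of $S^kR$, on which $\cL_j$ acts as $j\pi_j$. Hence $\cL_1,\dots,\cL_k$ is a regular sequence on $\cC^q$. That is, for $j<k$, the operator $\cL_{j+1}$ is injective on
\[
\cC_{(j)}=\cC/(\cL_1\cC+\dots+\cL_j\cC).
\]

For $j<k$, the contraction $\iota=\iota_{p^{j+1}}$ induces an injection
\[
H^q(\cC_{(j)})\longrightarrow H^{q-1}(\cC_{(j+1)}). \tag{5.5}
\]
The map is well defined by (5.1). If $\dd c=0$ and $\iota c=\cL_{j+1}u+\dd\tilde u$, then applying $\dd$ gives $\cL_{j+1}(c-\dd u)=0$, so $c=\dd u$.

Now $\bar\cC=\cC_{(1)}$. For $k\ge4$, three applications of (5.5) give $H^2(\bar\cC)=0$. For $k=3$, two applications embed $H^2(\bar\cC)$ into $H^0(\cC_{(3)})$, preserving the degree.

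Let $k=3$ and $I=(\pi_1,\pi_2,\pi_3)\subset S^3R$. A class in $H^0(\cC_{(3)})$ is an element $\phi\in S^3R$, taken modulo $I$, with $\dd\phi=\sum_{j=1}^3\cL_ju_j$ for some $1$-cochains $u_j$. Explicitly,
\[
f\cdot\phi=\sum_{j=1}^3\Big(j\pi_ju_j(f)-u_j(\{p^j,f\})\Big),\qquad f\in\fg. \tag{5.6}
\]
Put $P_{mn}=\sum_ip_i^m\xi_i^n$. Each $p_i$ is a root of $\prod_l(p-p_l)$, so $\pi_4-P_{10}\pi_3\in(\pi_1,\pi_2)$. By regularity, the coefficients of any relation among $\pi_1,\pi_2,\pi_3$ lie in $I$. Thus (5.6) with $f=p^n$ gives, modulo $I$,
\[
u_j(p^n)\equiv\delta_{jn}\phi\quad(0\le n\le3),\qquad 3u_3(p^4)\equiv4P_{10}\phi .
\]
Since $\{p^j,xp^m\}=jp^{j+m-1}$, formula (5.6) with $f=x,\ xp,\ xp^2$ now gives
\[
\mathcal V_0\phi\equiv0,\qquad\mathcal V_1\phi\equiv6\phi,\qquad\mathcal V_2\phi\equiv4P_{10}\phi. \tag{5.7}
\]

The middle relation says that, modulo $I$, the polynomial $\phi$ is a cubic form in the $p_i$ and $\xi_i$. It has degree $d$ in the $\xi_i$, so $\phi\equiv0$ for $d\geq4$. The ring $S^3R$ is generated by the $P_{mn}$, and $P_{01},P_{11}\in I$. For $d=3$, therefore, $\phi$ is congruent to a multiple of $P_{03}$.

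For $d=2$ we have $\phi\equiv c_1P_{10}P_{02}+c_2P_{12}$. Evaluate (5.7) at $(p_i)=(0,0,1)$, $(\xi_i)=(1,-1,0)$, where $I$ vanishes. The first relation gives $3c_1+c_2=0$, and the third gives $6c_1=8c_1$. So $\phi\equiv0$.

\head{Step 4: Localizing the cases $k=1,2$.} We may replace $S^kR$ by $R^{\otimes k}=R\otimes\cN$, which contains it as a direct summand. Here $\cN=\CC$ or $\cN=R$. By Step 1, we may also restrict all complexes to the span of the cochains of homogeneous bidegree.

Integrating by parts, we can write any $c\in\bar\cC^q$ uniquely as $\langle G,\hat c\rangle$, where $G$ stands for the first factor $R$. Here $\hat c(\Theta_1,\dots,\Theta_q)$ is a polynomial in $p$ whose coefficients are differential expressions with values in $\cN$. Expand $\hat c$ in a Taylor series at $x=0$; for $\cN=R$, this replaces $A_n^{(j)}$ by $\sum_iA_n^{(i+j)}x^i/i!$. We obtain a cochain with values in $\cN[[x,p]]$, on which $\fg$ acts by the Leibniz rule. The map $c\mapsto\hat c$ commutes with $\dd$, because $\Theta\cdot\langle G,f\rangle=\langle G,\{\Theta,f\}\rangle$.

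Let $\mathcal E$ be the complex spanned by the bihomogeneous cochains with values in $\cN[[x,p]]$. Their values are polynomial in $p$. On $\mathcal E$, the operator $\cL_p$ is $\partial/\partial x$ plus an operator acting on the coefficient of each power of $x$. So $\cL_p$ is surjective, and an element of its kernel is determined by its value at $x=0$, which is arbitrary. The cochains $\hat c$ lie in this kernel by the chain rule. Hence the sequence
\[
0\longrightarrow\bar\cC\longrightarrow\mathcal E\xrightarrow{\ \cL_p\ }\mathcal E\longrightarrow0 \tag{5.8}
\]
is exact, and so is $H^1(\mathcal E)\to H^2(\bar\cC)\to H^2(\mathcal E)$. If $c$ has degree $d$, the first component of the bidegree of $\hat c$ is $-\rho$, where
\[
\rho=d+k-1 .
\]
Both maps in cohomology preserve this component, since $\dd$ and $\cL_p$ each lower it by one.

Let $\fg_m$ be the space of forms of total exponent $m$ in $x,p$. Then $\fg_2\cong\mathfrak{sl}_2$, and each $\fg_m$ is an irreducible $\fg_2$-module. Put $\fh=\bigoplus_{m\ge2}\fg_m$. The module $\cN[[x,p]]$ is coinduced from the module $\cN$ over the stabilizer $\CC\oplus\fh$ of the origin. The constants are central and act trivially. Shapiro's lemma \cite{Fu} therefore gives, compatibly with the bidegrees,
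\[
H^q(\fg;\cN[[x,p]])=H^q(\CC\oplus\fh;\cN)=H^q(\fh;\cN)\oplus H^{q-1}(\fh;\cN).
\]
Since $xp\in\fh$, this cohomology has weight zero. Let $\nu_q$ be the dimension of $H^q(\fh;\cN)$ in bidegree $(-\rho,-\rho)$. We have shown that, in degree $d$,
\[
\dim H^2(\bar\cC)\le\nu_0+2\nu_1+\nu_2. \tag{5.9}
\]

\head{Step 5: $k=1$.} Here $\cN=\CC$ and $\rho=d$. We have $\nu_0=0$ because $\rho\ne0$, and $\nu_1=0$ because $\fh=\{\fh,\fh\}$.

The algebra $\fg_2$ acts trivially on the cohomology, and semisimply on the cochains of fixed total exponent. So a class in $H^2$ has a $\fg_2$-invariant representative $c$. This is an invariant skew form on $\fg_\rho$, extended by zero, and it is unique up to a factor. For $\rho=2$ there is no such form. For $\rho\ge4$, the cocycle identity on $\fg_3\times\fg_{\rho-1}\times\fg_\rho$ reads
\[
c(\{\fg_3,\fg_{\rho-1}\},\fg_\rho)=0,
\]
and $\{\fg_3,\fg_{\rho-1}\}=\fg_\rho$. Thus $\nu_2=0$ for $d\ne3$, and $\nu_2\le1$ for $d=3$.

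\head{Step 6: $k=2$.} Here $\cN=R$ and $\rho\ge3$. Let $\tilde R=R[p^{-1}]$, with the basis $x^ip^j$, $i\le-1$, $j\in\mathbf Z$. By the exact sequence $0\to R\to\tilde R\to\tilde R/R\to0$, the following two statements imply $\nu_0=\nu_1=\nu_2=0$.

\smallskip
(a) \emph{$H^q(\fh;\tilde R/R)=0$ in bidegree $(1-\rho,1-\rho)$ for $q\le1$.}

The double residue identifies $\tilde R/R$ with $\bigoplus_{m\ge0}\fg_m^*$, where $\fg_m^*$ has total exponent $-m-2$. The only invariants have bidegree $(-1,-1)$. This settles $q=0$.

By Whitehead's lemma, we may assume that a $1$-cocycle $u$ vanishes on $\fg_2$. It is then $\fg_2$-equivariant. So its only possible component is a map $\fg_m\to\fg_m^*$ with $m=\rho-2\ge3$. For $f_1\in\fg_m$ and $f_2\in\fg_{m+1}$, the cocycle identity gives $f_2\cdot u(f_1)=0$. Hence $u(f_1)$ vanishes on $\{\fg_{m+1},\fg_1\}=\fg_m$, and $u=0$.

\smallskip
(b) \emph{$H^q(\fh;\tilde R)=0$ in bidegree $(-\rho,-\rho)$ for $q\le2$.}

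We have $\{p^2,x^ip^j\}=2ix^{i-1}p^{j+1}$. So $p^2$ acts injectively on $\tilde R$, and its image is spanned by the monomials with $i\le-2$. By induction on the total $x$-exponent of the arguments, $\cL_{p^2}$ is injective on cochains. By (5.1), a cocycle $c$ with $\iota_{p^2}c=0$ is therefore zero. This settles $q=0$. It also settles $q=1$, since $c(p^2)$ is a multiple of $x^{-\rho}p^{2-\rho}$ and can be removed by a coboundary.

Let $q=2$ and $\psi=\iota_{p^2}c$. If $u$ is a $1$-cochain with $u(p^2)=0$, then
\[
\dd u(p^2,f)=\{p^2,u(f)\}-u(\{p^2,f\}).
\]
Choosing $u(x^ip^j)$ by induction on $i$ and subtracting $\dd u$, we arrange that $\psi(x^ip^j)=0$ for $i\le\rho-2$. For $i\ge\rho$ this holds automatically. There remain the values
\[
\psi(x^{\rho-1}p^l)=y_l\,x^{-1}p^{l+2-\rho},\qquad l\ge0 .
\]
The identity $\cL_{p^2}c=\dd\psi$ reads
\begin{multline*}
\{p^2,c(f_1,f_2)\}-c(\{p^2,f_1\},f_2)-c(f_1,\{p^2,f_2\})\\
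=\{f_1,\psi(f_2)\}-\{f_2,\psi(f_1)\}-\psi(\{f_1,f_2\}). \tag{5.10}
\end{multline*}

Let $f_1,f_2$ be monomials whose $x$-exponents add up to $i$. For $i\ge\rho$ we have $c(f_1,f_2)=0$ automatically. For $i<\rho-1$ the same follows from (5.10) by induction. For $i=\rho-1$, formula (5.10) shows that $c(f_1,f_2)=0$ if both $x$-exponents are positive, and that
\[
c(p^j,x^{\rho-1}p^l)=\tfrac12\,j\,y_l\,x^{-1}p^{j+l-\rho}.
\]
Finally, apply (5.10) to the pairs $(p^j,x^\rho)$ and $(xp^2,x^{\rho-1}p^l)$. We get
\[
y_{j-1}=y_1\quad(j\ge2),\qquad(2\rho-2-l)\,y_{l+1}=(\rho-1-l)\,y_l\quad(l\ge0). \tag{5.11}
\]
With $l=1$ these give $(\rho-1)y_1=0$, and with $l=0$ they give $y_0=2y_1$. So $\psi=0$, and $c=0$. $\blacksquare$

\section{There Are No Other Deformations}

\head{Theorem 6.1.} \emph{Every dispersive deformation of $B$ is equivalent to $B^{a,b}$ for exactly one pair $(a,b)$.}

\head{Proof.} Suppose that two deformations agree in degrees less than $d$, where $d\ge2$. By the Jacobi identity, the difference of their terms of degree $d$ is a cocycle. If it is a coboundary, it is removed by a transformation (1.7) whose only correction has degree $d-1$. An infinite composition of such transformations, with increasing $d$, converges degree by degree.

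By Proposition 5.2, the term of degree $2$ can therefore always be removed. Moreover, two deformations without that term are equivalent as soon as their terms of degree $3$ are cohomologous.

Write $B^{a,b}=B+aB'+bB''+\cdots$, where $B'$ and $B''$ are cocycles of degree $3$. Suppose that $aB'+bB''$ is a coboundary. Then $B^{a,b}$ is equivalent to $B$. Composing a reduction with a transformation (1.7) does not change the functions $A_n^0$. So every shear survives in $B^{a,b}$. By Corollary 4.5, $b=as^2$ for all $s$, that is, $a=b=0$.

Thus the classes of $B'$ and $B''$ are independent. By Proposition 5.2 they form a basis of $H^2(\bar\cC)$ in degree $3$. This proves that every deformation is equivalent to some $B^{a,b}$.

For uniqueness, write a transformation (1.7) as the exponential of an evolutionary vector field $X_1+X_2+\cdots$, with $X_j$ of degree $j$. Suppose that it takes $B^{a,b}$ to $B^{\tilde a,\tilde b}$. In degree $2$ we get $\operatorname{Lie}_{X_1}B=0$. In degree $3$ we then get
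\[
(\tilde a-a)B'+(\tilde b-b)B''=\operatorname{Lie}_{X_2}B+\tfrac12\operatorname{Lie}_{X_1}^2B=\operatorname{Lie}_{X_2}B .
\]
Hence $(\tilde a,\tilde b)=(a,b)$. $\blacksquare$

\head{Theorem 6.2.} \emph{Let $\cB$ be any dispersive deformation of $B$, with invariants $(a,b)$. The map (1.5) survives in $\cB$ if and only if $b=as_k^2$ for all $k$, and then $K$ can be taken to be (1.4). The conclusions of Theorem 4.1 hold for every finite-component reduction of $\cB$.}

\head{Proof.} An equivalence between $\cB$ and $B^{a,b}$ carries reductions to reductions with the same $r$, $K$ and $A_n^0$. Apply Corollary 4.5 and Theorem 4.1. $\blacksquare$

\head{Remark 6.3.} Like statement (A), Theorem 6.2 concerns reductions valid for \emph{every} Hamiltonian. It does not exclude dispersive deformations of a multilayer system with unequal shears that are compatible only with particular flows, such as those of the KP hierarchy. For that weaker notion, see \cite{FM}.

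\section{Commuting Flows}

It remains to deform Benney's conserved densities. We use a Lax operator containing a shift, an idea due to Lebedev and Radul \cite{LR}; see also \cite{GFNP}. Put $\gamma=\tau/g$ and
\[
L=\gamma^{-1}\operatorname{BCH}(\gamma p,\tau G)=p+gG+\tfrac12g\gamma G_x+\cdots,\qquad
H_n=\frac{\res L^{n+1}}{(n+1)g}. \tag{7.1}
\]
Here BCH is the Baker--Campbell--Hausdorff series for the bracket $[\,,]$. This bracket raises the degree, so each degree of $L$ is polynomial in $\gamma$ and $\hbar$. In degree zero, $H_0=A_0$, $H_1=A_1$, $H_2=A_2+gA_0^2,\dots$ are Benney's densities.

\head{Proposition 7.2.} \emph{The Hamiltonians $H_n$ commute with respect to $B^{a,b}$. For $\tau=s\hbar$, their pullbacks under (3.1) commute with respect to (1.4).}

\head{Proof.} By polynomiality, we may assume $\tau\neq0$. The formula for the differential of the exponential map gives
\[
\beta(\gamma\ad L)^{-1}\delta L=g\,\beta(D)^{-1}\delta G .
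\]
Since $[L,L^n]=0$,
\[
\delta\int H_n\,dx=g^{-1}\langle L^n,\delta L\rangle=\langle\beta(-D)^{-1}L^n,\delta G\rangle .
\]
So we may take $X=\beta(-D)^{-1}L^n$ as the gradient. As $e^{\gamma\ad L}=e^{\gamma\partial}e^D$, we have
\[
\beta(-D)X=L^n,\qquad\beta(D)X=e^DL^n=e^{-\gamma\partial}L^n. \tag{7.3}
\]
The shift $e^{-\gamma\partial}$ preserves the pairing and commutes with $f\mapsto f_+$. So the two terms of (2.4a) cancel. The second assertion follows from Theorem 3.3. $\blacksquare$

\medskip
To derive (1.10), take $N=1$, $M=(p-v)(p-\sigma)^{-1}$ and $H=\frac12H_2$, with $s\hbar\ne0$. Only the part of $L$ linear in $G$ has a residue, so
\[
\tfrac12(L^2)_+=\tfrac12p^2+V,\qquad V=g\beta(\gamma\partial)h .
\]
By (2.8) and (7.3), the flow is
\[
\hbar M_t=\big(\tfrac12p^2+e^{-\gamma\partial}V\big)M-M\big(\tfrac12p^2+V\big). \tag{7.4}
\]
For $\ell=p-w$, the equation $\hbar\ell_t=(\frac12p^2+V_1)\ell-\ell(\frac12p^2+V_2)$ is equivalent to
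\[
V_2=V_1-\hbar w_x,\qquad w_t=ww_x-\tfrac12\hbar w_{xx}+V_{1,x}. \tag{7.5}
\]
Use (7.5) with $(w,V_1)=(v,e^{-\gamma\partial}V)$ and with $(w,V_1)=(\sigma,V)$. The two values of $V_2$ agree, because
\[
V-e^{-\gamma\partial}V=g\gamma h_x=\hbar(\sigma-v)_x .
\]
So these two equations imply (7.4). Since $M$ determines $h$ and $v$ wherever $h\neq0$, they are the reduced flow. In the variables $h=(\sigma-v)/s$ and $v$, they form the system (1.10).

\end{document}
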